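# The complete obstruction to integrating Rota–Baxter operators, post-Lie algebras and matched pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite-dimensional real Lie algebra be a sum of two subalgebras, $\mathfrak d=\mathfrak a+\mathfrak b$. We prove that the corresponding connected groups satisfy $D=AB$ if and only if two integers, computed from the structure constants by linear algebra, vanish. No assumption is made on the Lie algebras. This solves the global integration problem for relative Rota–Baxter operators of weight 1, post-Lie algebras and matched pairs, and decides which Poisson–Lie groups are complete. For complex or solvable Lie algebras, the criterion in these applications reduces to one trace identity. As a consequence we prove a conjecture of Burde, Dekimpe and Monadjem on perfect Lie algebras.

## 1. Introduction

All Lie algebras are finite-dimensional, and real unless stated otherwise. Capital letters denote the connected Lie groups and subgroups corresponding to gothic letters.

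### 1.1. The problem

Let $\phi:\mathfrak g\to\operatorname{Der}\mathfrak h$ be a homomorphism. A *relative Rota–Baxter operator* (of weight 1) is a linear map $R:\mathfrak h\to\mathfrak g$ with
$$[Ru,Rv]=R\big(\phi(Ru)v-\phi(Rv)u+[u,v]\big).$$
Let $G,H$ be simply connected, and let $\Phi$ be the action integrating $\phi$. We call $R$ *integrable* if it is the differential at $1$ of a smooth map $\mathcal R:H\to G$ with
$$\mathcal R(h_1)\mathcal R(h_2)=\mathcal R\big(h_1\,\Phi(\mathcal R(h_1))h_2\big).\tag{1}$$
Following Guo, Lang and Sheng [GLS], Jiang, Sheng and Zhu [JSZ1] proved that $\mathcal R$ always exists locally. They left open the problem of finding the global obstruction.

This is a case of an older problem. A *factorization* $(\mathfrak d;\mathfrak a,\mathfrak b)$ consists of a Lie algebra and two subalgebras with $\mathfrak d=\mathfrak a+\mathfrak b$. It is *exact*, or a *matched pair*, if $\mathfrak a\cap\mathfrak b=0$. It is *global* if $D=AB$. The operator $R$ is integrable exactly when
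$$(\mathfrak g\ltimes\mathfrak h;\ \operatorname{Gr}R,\ \mathfrak g),\qquad \operatorname{Gr}R=\{(Ru,u):u\in\mathfrak h\},\tag{2}$$
is global. The general question is which factorizations are global.

### 1.2. Previous results

- **Factorizations.** A factorization is global if $\mathfrak d$ is reductive and $\mathfrak a,\mathfrak b$ are reductive in $\mathfrak d$ (Onishchik [On]), or if $\mathfrak d$ is nilpotent (Malyshev [Mal]). Majid [Maj] integrated matched pairs under a compactness hypothesis.
- **Rota–Baxter operators.** Jiang, Sheng and Zhu [JSZ2] showed that integrability is equivalent to several group-level conditions, including a global factorization of (2). They also treated the two-dimensional nonabelian Lie algebra, where nonintegrable operators occur. For algebraic groups, Bai, Guo and Wang [BGW] give a criterion in terms of the whole coordinate ring.
- **Post-Lie algebras.** Criteria in terms of the Lie algebra data are known when $\mathfrak h$ is abelian (Helmstetter [He], Segal [Se]), when both brackets are nilpotent [BDV], and when $\mathfrak h$ is two-step nilpotent [DO1]. The strongest result, by Deré and Origlia [DO2], covers all nilpotent $\mathfrak h$ through a determinant identity involving Bernoulli numbers. The problem for arbitrary $\mathfrak h$ is the "Main question" of [DO2].

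### 1.3. The main theorem

Let $V$ be a finite-dimensional real vector space. Each $x\in\mathfrak{gl}(V)$ is uniquely a sum $x_e+x_h+x_n$ of commuting *components*. Here $x_e$ is elliptic (semisimple with imaginary eigenvalues), $x_h$ is hyperbolic (diagonalizable over $\mathbb R$), and $x_n$ is nilpotent. For a subalgebra $\mathfrak l\subset\mathfrak{gl}(V)$ define:

- $\hat{\mathfrak l}$, the span of the components of the elements of a basis of $\mathfrak l$. This is a subalgebra independent of the basis (§4).
- $r(\mathfrak l)$, the *real rank*: the largest dimension of a subalgebra of $\mathfrak l$ that is diagonalizable over $\mathbb R$.
- $k(\mathfrak l)$, the number of negative squares of the form $\operatorname{tr}(xy)$ on $\mathfrak l$.

Given a factorization, choose any representation $\pi:\mathfrak d\to\mathfrak{gl}(V)$ with central kernel, for example $\pi=\operatorname{ad}$. Write $\hat{\mathfrak d},\hat{\mathfrak a},\hat{\mathfrak b}$ for the algebras obtained from $\pi(\mathfrak d),\pi(\mathfrak a),\pi(\mathfrak b)$, and put $\hat{\mathfrak c}=\hat{\mathfrak a}\cap\hat{\mathfrak b}$. Define
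$$\rho=r(\hat{\mathfrak a})+r(\hat{\mathfrak b})-r(\hat{\mathfrak c})-r(\hat{\mathfrak d}),\qquad
\kappa=k(\hat{\mathfrak d})+k(\hat{\mathfrak c})-k(\hat{\mathfrak a})-k(\hat{\mathfrak b}).$$

**Theorem A.** *For every factorization, $\rho\ge0$, and $\kappa\ge 0$ whenever $\rho=0$. The factorization is global if and only if $\rho=\kappa=0$.*

The number $\kappa$ is a topological obstruction of the kind anticipated in [JSZ1]. For algebraic groups it compares the top degrees of the mod 2 homology of $D/B$ and of the open $A$-orbit. Its necessity is classical (compare [On, Ak]). It is not sufficient, and Theorem A shows that $\rho$ is the only further obstruction. Neither condition implies the other (§7).

### 1.4. The trace criterion and applications

Call a Lie algebra *amenable* if its Levi factor is compact. This includes all solvable Lie algebras. For an exact factorization, let $P$ be the projection onto $\mathfrak a$ along $\mathfrak b$, and set
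$$\mu(x)=\operatorname{tr}(P\circ\operatorname{ad}x),\qquad x\in\mathfrak d.$$

**Theorem B.** *Let $(\mathfrak d;\mathfrak a,\mathfrak b)$ be exact.*

1. *If $\mu([\mathfrak d,\mathfrak d])=0$, the factorization is global.*
2. *If it is global, then $\mu$ vanishes on the nilradical of $\mathfrak d$, and on $[\mathfrak d,\mathfrak i]$ for every amenable ideal $\mathfrak i$.*
3. *If $\mathfrak d$ is amenable, or if $\mathfrak d,\mathfrak a,\mathfrak b$ are complex, it is global if and only if $\mu([\mathfrak d,\mathfrak d])=0$.*

For a relative Rota–Baxter operator put $\tau(u)=\operatorname{tr}\big(v\mapsto\phi(Rv)u\big)$.

**Theorem C.** *A relative Rota–Baxter operator $R$ is integrable if and only if $\rho=\kappa=0$ for the factorization (2). The condition*
$$\tau=0\quad\text{on}\quad[\mathfrak h,\mathfrak h]+\phi(\mathfrak g)\mathfrak h\tag{3}$$
*is always sufficient. It is also necessary if $\mathfrak h$ is amenable, or if $\mathfrak g,\mathfrak h,\phi,R$ are complex. If $\mathfrak h$ is nilpotent, $R$ is integrable if and only if $\tau=0$.*

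For an ordinary Rota–Baxter operator ($\mathfrak h=\mathfrak g$, $\phi=\operatorname{ad}$), condition (3) reads $\operatorname{tr}(R\circ\operatorname{ad}[x,y])=0$ for all $x,y$.

A *post-Lie algebra structure* on a pair $(\mathfrak g,\mathfrak h)$ is the special case where both algebras have the same underlying space and $R=\mathrm{id}$. Its product is $x\cdot y=\phi(x)y$, so $\tau(u)$ is the trace of right multiplication by $u$. Integrability means that the associated affine action of $G$ on $H$ is simply transitive. Thus Theorem C answers the Main question of [DO2]. For nilpotent $\mathfrak h$, it shows that only the linear term of the determinant in [DO2] matters.

A Lie bialgebra with cobracket $\delta$ is *involutive* if $[\,,]\circ\delta=0$. A Poisson–Lie group is *complete* if its dressing vector fields are complete.

**Corollary D.** *A simply connected Poisson–Lie group is complete if and only if $\rho=\kappa=0$ for its Manin triple. It is complete whenever its Lie bialgebra is involutive. If the bialgebra is complex or has amenable double, completeness is equivalent to involutivity.*

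Burde, Dekimpe and Monadjem [BDM] conjectured that there is no complex post-Lie algebra structure with $\mathfrak g$ perfect but not semisimple and $\mathfrak h$ nilpotent, simple or semisimple. They proved special cases, such as $\mathfrak h=\mathfrak{sl}_3(\mathbb C)$. We prove more.

**Corollary E.** *Suppose a pair $(\mathfrak g,\mathfrak h)$ of complex Lie algebras admits a post-Lie algebra structure.*

1. *If $\mathfrak g$ is perfect, then $\mathfrak g$ and $\mathfrak h$ have isomorphic Levi factors. In particular the conjecture of [BDM] holds.*
2. *If $\mathfrak h$ is semisimple, then the structure is integrable $\iff$ $\mathfrak g$ is unimodular $\iff$ $\mathfrak g\cong\mathfrak h$.*

The main idea in the proof of Theorem A is that $(\rho,\kappa)$ is additive along chains of subalgebras. Its positivity in the lexicographic order can therefore be checked on maximal subalgebras, where only three cases arise.

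## 2. Preliminaries

**Lemma 2.1.** *Let $(\mathfrak d;\mathfrak a,\mathfrak b)$ be a factorization, and $D$ any connected Lie group with Lie algebra $\mathfrak d$.*

1. *$D=AB$ if and only if $\mathfrak a+\operatorname{Ad}_g\mathfrak b=\mathfrak d$ for all $g\in D$. In particular, globality does not depend on the choice of $D$.*
2. *If $AB$ is closed, the factorization is global.*
3. *If it is global, every pair $(\operatorname{Ad}_g\mathfrak a,\operatorname{Ad}_h\mathfrak b)$ equals $(\operatorname{Ad}_p\mathfrak a,\operatorname{Ad}_p\mathfrak b)$ for some $p\in D$.*
4. *If it is exact and global and $D$ is simply connected, multiplication $A\times B\to D$ is a diffeomorphism.*

*Proof.* Let $A\times B$ act on $D$ by $(a,b)g=agb^{-1}$. The orbit of $g$ is open exactly when $\mathfrak a+\operatorname{Ad}_g\mathfrak b=\mathfrak d$. Since $D$ is connected, (1) and (2) follow. For (3), write $g^{-1}h=ab$ and take $p=ga$. In (4), the action is transitive with discrete stabilizer. The orbit map is thus a connected covering of $D$. ∎

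A subalgebra $\mathfrak l\subset\mathfrak{gl}(V)$ is *algebraic* if it is the Lie algebra of a Zariski closed subgroup of $GL(V)$. The connected group $L$ is then closed. We call $\mathfrak l$ *triangular* if it is upper triangular in some real basis. In this linear setting a *compact subalgebra* is the Lie algebra of a compact subgroup. We use the following standard facts; general references are [Bo, OV].

**(S1) Hulls** ([Bo, §§4, 7, 8]). Intersections of algebraic subalgebras are algebraic, and so are subalgebras generated by algebraic subalgebras. Every $\mathfrak l$ lies in a smallest algebraic subalgebra $\bar{\mathfrak l}$. This hull preserves every $\mathfrak l$-stable subspace of $V$ or of $\mathfrak{gl}(V)$. Moreover $[\bar{\mathfrak l},\bar{\mathfrak l}]=[\mathfrak l,\mathfrak l]$, and this algebra is algebraic.

An algebraic $\mathfrak m$ contains the components of its elements. The quotient $\mathfrak m/[\mathfrak m,\mathfrak m]$ is *graded*: it is the direct sum of elliptic, hyperbolic and nilpotent parts. The classes of $x_e,x_h,x_n$ lie in the respective parts.

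**(S2) Levi decomposition.** An algebraic $\mathfrak l$ has a largest ideal $\mathfrak u$ consisting of nilpotent operators, its unipotent radical. We call $\mathfrak l$ *reductive* if $\mathfrak u=0$. In general $\mathfrak l=\mathfrak l_0\ltimes\mathfrak u$, with $\mathfrak l_0$ reductive and both summands algebraic.

**(S3) Iwasawa decomposition** ([Vi, BT1, OV]). Let $\mathfrak l$ be algebraic. Its maximal compact subalgebras $\mathfrak k$ are conjugate under $L$, and so are its maximal triangular subalgebras $\mathfrak t$. For any choices, $L=KT=TK$ and $\mathfrak l=\mathfrak k\oplus\mathfrak t$.

The nilpotent elements of $\mathfrak t$ form an ideal $\mathfrak n\supset\mathfrak u$ of $\mathfrak t$. The maximal diagonalizable subalgebras $\mathfrak s$ of $\mathfrak t$ are conjugate under $N$. We have $T=S\ltimes N$, these groups are closed, and $S$ is a vector group.

If $\mathfrak t'\subset\mathfrak l$ is triangular, so is $\mathfrak t'+\mathfrak u$. The image of $\mathfrak k$ in $\mathfrak l/\mathfrak u\cong\mathfrak l_0$ is maximal compact.

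**(S4) Borel–Tits** ([BT2]). A nonreductive algebraic subalgebra of a reductive algebraic $\mathfrak l$ lies in a proper real parabolic subalgebra. Parabolic subalgebras are algebraic and contain a maximal triangular subalgebra of $\mathfrak l$.

**(S5) Self-adjointness** ([Mo] and the conjugacy of Cartan involutions). A reductive algebraic $\mathfrak l$ is stable under transposition for some inner product on $V$. Each reductive algebraic subalgebra then has a transposition-stable $L$-conjugate. In a transposition-stable algebraic subalgebra, one can take $\mathfrak k$ to be the skew-symmetric part and $\mathfrak s$ to consist of symmetric operators.

**(S6) Kostant–Rosenlicht** ([Bo, 4.10]). Orbits of a unipotent group on an affine variety are closed. The same holds for real points in the usual topology.

The trace form is negative definite on $\mathfrak k$ and positive semidefinite on $\mathfrak t$. So (S3) gives, for algebraic $\mathfrak l$,
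$$k(\mathfrak l)=\dim\mathfrak k,\qquad r(\mathfrak l)=\dim\mathfrak s,\qquad \dim\mathfrak l=k(\mathfrak l)+r(\mathfrak l)+n(\mathfrak l).\tag{4}$$
Here $n(\mathfrak l)=\dim\mathfrak n$ is the largest dimension of a subalgebra of nilpotent operators in $\mathfrak l$.

## 3. Theorem A for algebraic subalgebras

In this section $\mathfrak a,\mathfrak b\subset\mathfrak d\subset\mathfrak{gl}(V)$ are algebraic, $\pi$ is the inclusion, and $D\subset GL(V)$. Hats can be dropped, and $\mathfrak c=\mathfrak a\cap\mathfrak b$.

Call $\mathfrak a$ and $\mathfrak b$ *aligned* if $\mathfrak d,\mathfrak a,\mathfrak b$ have maximal triangular subalgebras $\mathfrak s\oplus\mathfrak n$, $\mathfrak s_A\oplus\mathfrak n_A$, $\mathfrak s_B\oplus\mathfrak n_B$, decomposed as in (S3), such that
$$\mathfrak s_A,\mathfrak s_B\subset\mathfrak s,\qquad \mathfrak n_A,\mathfrak n_B\subset\mathfrak n.$$
By (S3), any two algebraic subalgebras can be aligned by conjugating them separately.

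**Lemma 3.1.** *If $\mathfrak a$ and $\mathfrak b$ are aligned, then $AB$ is closed. Here we do not assume $\mathfrak a+\mathfrak b=\mathfrak d$.*

*Proof.* The set $E=N_AN_B$ is an orbit of $N_A\times N_B$ in $N$, so it is closed by (S6). Put $S_0=S_A\cap S_B$, and write the vector group $S_B$ as $S_0\times S_1$. Since $S_0$ normalizes $E$,
$$T_AT_B=S_AES_0S_1=S_AES_1.$$
Multiplication maps $S_A\times N\times S_1$ homeomorphically onto the closed subgroup $S_AS_1N$ of $S\ltimes N$. Hence $T_AT_B$ is closed. Finally $AB=K_A(T_AT_B)K_B$, and $K_A,K_B$ are compact. ∎

**Proposition 3.2.** *If $(\mathfrak d;\mathfrak a,\mathfrak b)$ is global, then $\rho=\kappa=0$. Moreover, $\mathfrak k=\mathfrak k_A+\mathfrak k_B$ and $\mathfrak n=\mathfrak n_A+\mathfrak n_B$ for suitable choices in (S3).*

*Proof.* By Lemma 2.1(3), conjugating $\mathfrak a$ and $\mathfrak b$ separately has the same effect as conjugating them together. Hence they are already aligned. For the same reason, some maximal compact subalgebra $\mathfrak k$ of $\mathfrak d$ contains maximal compact subalgebras $\mathfrak k_A,\mathfrak k_B$ of $\mathfrak a,\mathfrak b$. Therefore
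$$\begin{aligned}
k(\mathfrak c)&\ge\dim(\mathfrak k_A\cap\mathfrak k_B)\ge k(\mathfrak a)+k(\mathfrak b)-k(\mathfrak d),\\
r(\mathfrak c)&\ge\dim(\mathfrak s_A\cap\mathfrak s_B)\ge r(\mathfrak a)+r(\mathfrak b)-r(\mathfrak d),\\
n(\mathfrak c)&\ge\dim(\mathfrak n_A\cap\mathfrak n_B)\ge n(\mathfrak a)+n(\mathfrak b)-n(\mathfrak d).
\end{aligned}$$
By (4), these lines add up to $\dim\mathfrak c\ge\dim\mathfrak a+\dim\mathfrak b-\dim\mathfrak d$, which is an equality. So all six inequalities are equalities, and this gives all the assertions. ∎

The next lemma is due to Onishchik [On]. We include a short proof.

**Lemma 3.3.** *A factorization with $\mathfrak d,\mathfrak a,\mathfrak b$ reductive algebraic is global.*

*Proof.* Use (S5), and fix $\mathfrak k,\mathfrak s,\mathfrak n$ for $\mathfrak d$ as described there. Choose transposition-stable conjugates $\mathfrak a',\mathfrak b'$ of $\mathfrak a,\mathfrak b$. In each, choose a maximal triangular subalgebra with symmetric diagonalizable part.

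Since $D=KT$, further conjugation by elements of $K$ moves both triangular subalgebras into $\mathfrak s\oplus\mathfrak n$. Such conjugation commutes with transposition. A symmetric nilpotent operator is zero, so the symmetric elements of $\mathfrak s\oplus\mathfrak n$ lie in $\mathfrak s$. We may therefore assume that $\mathfrak a',\mathfrak b'$ are both transposition-stable and aligned.

The set $\Omega=\{g\in D:\mathfrak a'+\operatorname{Ad}_g\mathfrak b'=\mathfrak d\}$ is nonempty, because $\mathfrak a+\mathfrak b=\mathfrak d$. It is dense by analyticity, and it is a union of double cosets $A'gB'$.

The trace form is nondegenerate on transposition-stable subspaces. Hence $\mathfrak d=(\mathfrak a'+\mathfrak b')\oplus W$, where $W$ is the orthogonal complement. Suppose $W\neq0$, so that $1\notin\Omega$. Each $w\in W$ is fixed by $\operatorname{Ad}_{\exp w}$, and so is orthogonal to $\mathfrak a'+\operatorname{Ad}_{\exp w}\mathfrak b'$. It follows that $A'\exp(W)B'$ misses $\Omega$. But this set contains a neighbourhood of $1$, a contradiction.

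Thus $\mathfrak a'+\mathfrak b'=\mathfrak d$. This factorization is global by Lemmas 3.1 and 2.1(2). By Lemma 2.1(3), the original one is conjugate to it. ∎

Order $\mathbb Z^2$ lexicographically.

**Proposition 3.4.** *If the factorization $(\mathfrak d;\mathfrak a,\mathfrak b)$ is not global, then $(\rho,\kappa)>(0,0)$.*

*Proof.* Both subalgebras are proper. We use induction on $\operatorname{codim}\mathfrak a+\operatorname{codim}\mathfrak b$. The statement is symmetric in $\mathfrak a$ and $\mathfrak b$.

*Reduction to maximal subalgebras.* Suppose there is an algebraic $\mathfrak a'$ with $\mathfrak a\subsetneq\mathfrak a'\subsetneq\mathfrak d$, and put $\mathfrak b'=\mathfrak a'\cap\mathfrak b$. Then
$$(\mathfrak d;\mathfrak a',\mathfrak b)\qquad\text{and}\qquad(\mathfrak a';\mathfrak a,\mathfrak b')$$
are factorizations. Both have smaller total codimension, since $\mathfrak a'/\mathfrak b'\cong\mathfrak d/\mathfrak b$. As $\mathfrak a\cap\mathfrak b'=\mathfrak c$, the definitions give
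$$(\rho,\kappa)(\mathfrak d;\mathfrak a,\mathfrak b)=(\rho,\kappa)(\mathfrak d;\mathfrak a',\mathfrak b)+(\rho,\kappa)(\mathfrak a';\mathfrak a,\mathfrak b').$$
The two smaller factorizations cannot both be global, since then $D=A'B=AB'B=AB$. A global one contributes zero by Proposition 3.2. A nonglobal one contributes a positive element by induction. So the sum is positive.

We may now assume that $\mathfrak a$ and $\mathfrak b$ are maximal among proper algebraic subalgebras. Let $\mathfrak u$ be the unipotent radical of $\mathfrak d$.

*Case 1: one of them, say $\mathfrak b$, does not contain $\mathfrak u$.* By maximality, $\mathfrak b+\mathfrak u=\mathfrak d$. Let $\mathfrak t$ be any maximal triangular subalgebra of $\mathfrak d$. It contains $\mathfrak u$, so
$$\mathfrak t=(\mathfrak t\cap\mathfrak b)+\mathfrak u.\tag{5}$$
The algebra $\mathfrak t\cap\mathfrak b$ is maximal triangular in $\mathfrak b$. Indeed, if a triangular $\mathfrak t'\subset\mathfrak b$ contains it, then $\mathfrak t'+\mathfrak u$ is triangular and contains $\mathfrak t$, so $\mathfrak t'\subset\mathfrak t$.

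Taking (5) modulo nilpotent elements gives $r(\mathfrak b)=r(\mathfrak d)$. Hence $\rho=r(\mathfrak a)-r(\mathfrak c)\ge0$.

Suppose $\rho=0$. Then $\mathfrak a$ has a maximal triangular subalgebra $\mathfrak s_A\oplus\mathfrak n_A$ with $\mathfrak s_A\subset\mathfrak c$. Choose $\mathfrak t$ containing it. Extend $\mathfrak s_A$ to a maximal diagonalizable subalgebra $\mathfrak s_B$ of $\mathfrak t\cap\mathfrak b$, and extend $\mathfrak s_B$ to a maximal diagonalizable subalgebra $\mathfrak s$ of $\mathfrak t$. These choices show that $\mathfrak a$ and $\mathfrak b$ are aligned. By Lemmas 3.1 and 2.1(2), the factorization is global, a contradiction. So $\rho>0$.

*Case 2: one of them, say $\mathfrak b$, contains a maximal triangular subalgebra of $\mathfrak d$.* Then $r(\mathfrak b)=r(\mathfrak d)$ and $n(\mathfrak b)=n(\mathfrak d)$. By (4),
$$\rho=r(\mathfrak a)-r(\mathfrak c)\ge0,\qquad
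\kappa=\big(r(\mathfrak a)+n(\mathfrak a)\big)-\big(r(\mathfrak c)+n(\mathfrak c)\big)\ge0.$$
If $\kappa=0$, a maximal triangular subalgebra $\mathfrak t_C$ of $\mathfrak c$ is also maximal triangular in $\mathfrak a$. Then $AB=K_AT_CB=K_AB$ is closed, contradicting Lemma 2.1(2). So $\kappa>0$.

*Case 3: both contain $\mathfrak u$, and neither contains a maximal triangular subalgebra of $\mathfrak d$.* Write $\mathfrak d=\mathfrak d_0\ltimes\mathfrak u$ as in (S2). Then $\mathfrak a_0=\mathfrak a\cap\mathfrak d_0$ and $\mathfrak b_0=\mathfrak b\cap\mathfrak d_0$ are maximal proper algebraic subalgebras of $\mathfrak d_0$, with sum $\mathfrak d_0$.

Neither is parabolic, because $\mathfrak t_0+\mathfrak u$ is maximal triangular in $\mathfrak d$ whenever $\mathfrak t_0$ is maximal triangular in $\mathfrak d_0$. By (S4), both are reductive. Lemma 3.3 gives $D_0=A_0B_0$, so $D=A_0B_0U=AB$. Thus this case does not occur. ∎

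Propositions 3.2 and 3.4 prove Theorem A in the algebraic case.

## 4. Theorem A in general

We first show that passing to algebraic hulls does not affect globality.

**Lemma 4.1.** *Let $(\mathfrak d;\mathfrak a,\mathfrak b)$ be a factorization, and $\pi$ a representation with central kernel. Let $\bar{\mathfrak d},\bar{\mathfrak a},\bar{\mathfrak b}$ be the algebraic hulls of the images under $\pi$. Then $(\bar{\mathfrak d};\bar{\mathfrak a},\bar{\mathfrak b})$ is a factorization. It is global if and only if $(\mathfrak d;\mathfrak a,\mathfrak b)$ is.*

*Proof.* Let $\mathfrak z=\ker\pi$. By Lemma 2.1(1), the image factorization is global exactly when $(\mathfrak d;\mathfrak a+\mathfrak z,\mathfrak b)$ is, that is, when $D=ZAB$. The connected group $Z$ is central. So for $g=zab$ we have $\mathfrak a+\operatorname{Ad}_g\mathfrak b=\operatorname{Ad}_a(\mathfrak a+\mathfrak b)=\mathfrak d$. Hence $D=ZAB$ is equivalent to $D=AB$, and we may assume $\mathfrak d\subset\mathfrak{gl}(V)$.

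The space $\bar{\mathfrak a}+\bar{\mathfrak b}$ contains $\mathfrak d\supset[\bar{\mathfrak d},\bar{\mathfrak d}]$, so it is a subalgebra of $\bar{\mathfrak d}$. It is algebraic by (S1), and therefore equals $\bar{\mathfrak d}$.

The group $D$ contains the commutator subgroup of $\bar D$. Hence $\bar AD\bar B$ is a subgroup. It is open, so it equals $\bar D$. Thus $D=AB$ implies $\bar D=\bar A\bar B$.

Conversely, suppose $\bar D=\bar A\bar B$, and write $g\in D$ as $ab$ with $a\in\bar A$, $b\in\bar B$. By (S1), $b$ normalizes $\mathfrak b$, and $a$ normalizes $\mathfrak a$ and $\mathfrak d$. So $\mathfrak a+\operatorname{Ad}_g\mathfrak b=\operatorname{Ad}_a(\mathfrak a+\mathfrak b)=\mathfrak d$. ∎

It remains to show that $\rho$ and $\kappa$ are the same for the hats as for the algebraic hulls.

For any subalgebra $\mathfrak l\subset\mathfrak{gl}(V)$, (S1) gives
$$[\bar{\mathfrak l},\bar{\mathfrak l}]\subset\mathfrak l\subset\hat{\mathfrak l}\subset\bar{\mathfrak l}.$$
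The image of $\hat{\mathfrak l}$ in $\bar{\mathfrak l}/[\bar{\mathfrak l},\bar{\mathfrak l}]$ is the smallest graded subspace containing the image of $\mathfrak l$. Hence $\hat{\mathfrak l}$ is a subalgebra, is independent of the basis, and contains the components of its elements.

**Lemma 4.2.** *Let $\mathfrak m$ be algebraic, and let $[\mathfrak m,\mathfrak m]\subset\mathfrak l\subset\mathfrak m$, where the subspace $\mathfrak l$ contains the components of its elements. Then $\mathfrak m/\mathfrak l$ inherits the grading of (S1), and*
$$k(\mathfrak m)-k(\mathfrak l)=\dim(\mathfrak m/\mathfrak l)_e,\qquad r(\mathfrak m)-r(\mathfrak l)=\dim(\mathfrak m/\mathfrak l)_h.$$

*Proof.* The subspace $\mathfrak l/[\mathfrak m,\mathfrak m]$ is graded, so $\mathfrak m/\mathfrak l$ is graded. Write $\mathfrak m=\mathfrak k\oplus\mathfrak s\oplus\mathfrak n$ as in (S3). The three summands map into the elliptic, hyperbolic and nilpotent parts of $\mathfrak m/\mathfrak l$, respectively. Each therefore maps onto its part, and
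$$\mathfrak l=(\mathfrak k\cap\mathfrak l)\oplus(\mathfrak s\cap\mathfrak l)\oplus(\mathfrak n\cap\mathfrak l).$$
The trace form is negative definite on the first summand and positive semidefinite on the sum of the other two. Hence $k(\mathfrak l)=\dim(\mathfrak k\cap\mathfrak l)$. Every diagonalizable subalgebra of $\mathfrak l$ is $M$-conjugate into $\mathfrak s$, and $M$ normalizes $\mathfrak l$. Hence $r(\mathfrak l)=\dim(\mathfrak s\cap\mathfrak l)$. ∎

*Proof of Theorem A.* Put $\bar{\mathfrak c}=\bar{\mathfrak a}\cap\bar{\mathfrak b}$. We have
$$[\bar{\mathfrak c},\bar{\mathfrak c}]\subset[\bar{\mathfrak a},\bar{\mathfrak a}]\cap[\bar{\mathfrak b},\bar{\mathfrak b}]\subset\hat{\mathfrak c}.$$
So Lemma 4.2 applies to $\hat{\mathfrak c}\subset\bar{\mathfrak c}$, as well as to $\hat{\mathfrak a}\subset\bar{\mathfrak a}$, $\hat{\mathfrak b}\subset\bar{\mathfrak b}$ and $\hat{\mathfrak d}\subset\bar{\mathfrak d}$.

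Choosing a basis of $\pi(\mathfrak d)$ inside $\pi(\mathfrak a)\cup\pi(\mathfrak b)$ shows that $\hat{\mathfrak d}=\hat{\mathfrak a}+\hat{\mathfrak b}$. Since also $\bar{\mathfrak d}=\bar{\mathfrak a}+\bar{\mathfrak b}$, the snake lemma gives an exact sequence
$$0\to\bar{\mathfrak c}/\hat{\mathfrak c}\to\bar{\mathfrak a}/\hat{\mathfrak a}\oplus\bar{\mathfrak b}/\hat{\mathfrak b}\to\bar{\mathfrak d}/\hat{\mathfrak d}\to0.$$
Its maps are induced, up to sign, by inclusions, so they preserve the gradings. Count dimensions in the elliptic and hyperbolic parts and apply Lemma 4.2. This shows that $(\rho,\kappa)$ equals the corresponding pair for $(\bar{\mathfrak d};\bar{\mathfrak a},\bar{\mathfrak b})$. The theorem now follows from Lemma 4.1 and §3. ∎

## 5. Proof of Theorem B

We use a determinant modelled on the characteristic polynomial of a left-symmetric algebra [He, GH]. Take $D$ simply connected, and define
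$$f(g)=\det\big(P\circ\operatorname{Ad}_g|_{\mathfrak a}\big).$$
This function is analytic, $f(1)=1$, and $df_1=\mu$. It is nonzero at $g$ exactly when $\operatorname{Ad}_g\mathfrak a\cap\mathfrak b=0$. By Lemma 2.1(1), the factorization is global if and only if $f$ has no zero.

We also use the following formulas for $X\in\mathfrak{gl}(\mathfrak d)$:
$$\operatorname{tr}(PX)=\operatorname{tr}(X|_{\mathfrak a})\ \text{ if }X\mathfrak a\subset\mathfrak a,\qquad
\operatorname{tr}(PX)=\operatorname{tr}(X|_{\mathfrak d/\mathfrak b})\ \text{ if }X\mathfrak b\subset\mathfrak b.\tag{6}$$

**Part 1.** If $\mu([\mathfrak d,\mathfrak d])=0$, then $\mu$ is the differential of a character $\chi:D\to\mathbb R_{>0}$. For $a\in A$ and $b\in B$, (6) gives
$$f(ba)=\det(\operatorname{Ad}_b|_{\mathfrak d/\mathfrak b})\det(\operatorname{Ad}_a|_{\mathfrak a})=\chi(b)\chi(a).$$
So $f=\chi$ on the open set $BA$, and hence everywhere by analyticity. Thus $f$ has no zero.

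**Part 2.** Apply Lemma 4.1 with $\pi=\operatorname{ad}$, and then Proposition 3.2. In $\bar{\mathfrak d}\subset\mathfrak{gl}(\mathfrak d)$ we obtain $\mathfrak k=\mathfrak k_A+\mathfrak k_B$ and $\mathfrak n=\mathfrak n_A+\mathfrak n_B$.

By (S1), $\bar{\mathfrak a}$ preserves $\mathfrak a$ and $\bar{\mathfrak b}$ preserves $\mathfrak b$. An elliptic or nilpotent real operator has trace zero on every invariant subspace and quotient. So by (6), the functional $X\mapsto\operatorname{tr}(PX)$ vanishes on $\mathfrak k+\mathfrak n$. In particular it vanishes on $\mathfrak k+\mathfrak u$, where $\mathfrak u$ is the unipotent radical of $\bar{\mathfrak d}$.

If $\mathfrak i$ is an ideal of $\mathfrak d$, then $\operatorname{ad}\mathfrak i$ is an ideal of $\bar{\mathfrak d}$ by (S1). If $\mathfrak i$ is the nilradical, this ideal consists of nilpotent operators, so it lies in $\mathfrak u$.

If $\mathfrak i$ is amenable, its image $\mathfrak j$ in the reductive algebra $\bar{\mathfrak d}/\mathfrak u$ is a sum of a central subspace and compact simple ideals. Then $[\bar{\mathfrak d}/\mathfrak u,\mathfrak j]$ is a compact semisimple ideal, and so lies in every maximal compact subalgebra. Therefore $\operatorname{ad}[\mathfrak d,\mathfrak i]\subset\mathfrak k+\mathfrak u$. Both assertions follow.

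**Part 3.** The amenable case follows from Parts 1 and 2.

In the complex case, the real trace is twice the real part of the complex trace. Since $[\mathfrak d,\mathfrak d]$ is a complex subspace, the vanishing condition is the same for both traces. So Part 1 gives sufficiency.

For necessity, define $f$ and $\mu$ over $\mathbb C$. If $\operatorname{ad}x$ is nilpotent, then $t\mapsto f(\exp tx)$ is a polynomial with no zero in $\mathbb C$. It is constant, so $\mu(x)=0$. Such elements span $[\mathfrak d,\mathfrak d]$. Indeed, $[\mathfrak d,\mathfrak d]$ is the sum of $[\mathfrak d,\operatorname{rad}\mathfrak d]$, which lies in the nilradical, and a complex Levi subalgebra, which is spanned by its nilpotent elements. ∎

## 6. Applications

### 6.1. Proof of Theorem C

Let $D=G\ltimes H$, $\mathfrak a=\operatorname{Gr}R$ and $\mathfrak b=\mathfrak g$. We first recall why integrability is equivalent to globality [JSZ2].

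Equation (1) says that the graph of $\mathcal R$ is a subgroup of $D$ [JSZ1]. If $\mathcal R$ integrates $R$, its graph is $A$, and $D=AG$. Conversely, if (2) is global, Lemma 2.1(4) shows that $A\to D/G=H$ is a diffeomorphism. So $A$ is the graph of a unique smooth map $\mathcal R$, which integrates $R$. The first assertion now follows from Theorem A.

Here $P(x,u)=(Ru,u)$. By (6), $\mu(x,0)=\operatorname{tr}\phi(x)$, which vanishes on $[\mathfrak g,\mathfrak g]$. From $[(0,u),(Rv,v)]=(0,[u,v]-\phi(Rv)u)$ we get
$$\mu(0,u)=\operatorname{tr}(\operatorname{ad}_{\mathfrak h}u)-\tau(u).$$
Put $\mathfrak h'=[\mathfrak h,\mathfrak h]+\phi(\mathfrak g)\mathfrak h=[\mathfrak d,\mathfrak h]$. For every derivation $E$ of $\mathfrak h$ we have $\operatorname{ad}_{\mathfrak h}(Eu)=[E,\operatorname{ad}_{\mathfrak h}u]$. Hence
$$\operatorname{tr}\operatorname{ad}_{\mathfrak h}=0\quad\text{on }\mathfrak h'.\tag{7}$$
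Thus $\mu=-\tau$ on $\mathfrak h'$. Since $[\mathfrak d,\mathfrak d]=[\mathfrak g,\mathfrak g]\oplus\mathfrak h'$, condition (3) is equivalent to $\mu([\mathfrak d,\mathfrak d])=0$.

Theorem B(1) gives sufficiency. Theorem B(3) gives necessity in the complex case. Theorem B(2) with $\mathfrak i=\mathfrak h$ gives necessity in the amenable case. If $\mathfrak h$ is nilpotent, it lies in the nilradical of $\mathfrak d$, and $\mu|_{\mathfrak h}=-\tau$. Theorem B(2) then forces $\tau=0$. ∎

Three complements follow.

**Other connected groups.** Let $G'=G/\Gamma_G$ and $H'=H/\Gamma_H$ be quotients by discrete central subgroups to which the action descends. Then *$R$ integrates to a map $H'\to G'$ if and only if $\rho=\kappa=0$ and $\mathcal R(\Gamma_H)\subset\Gamma_G$.*

Indeed, an integration $H'\to G'$ lifts to a map $H\to G$ fixing the identity. The lift satisfies (1) by connectedness, so it equals $\mathcal R$. Conversely, the connected group $G$ fixes $\Gamma_H$ pointwise. So (1) gives $\mathcal R(h\gamma)=\mathcal R(h)\mathcal R(\gamma)$ for $\gamma\in\Gamma_H$, and $\mathcal R$ descends under the stated condition.

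**The factorization problem.** *$R$ is integrable if and only if $\exp\mathfrak h\subset AB$.* Necessity is clear. Conversely, since $\mathfrak h$ is an ideal, the identity $(\exp u)ab=a\exp(\operatorname{Ad}_a^{-1}u)\,b$ shows that the inclusion implies $H\cdot AB\subset AB$. Hence $D=HB\subset AB$.

For ordinary Rota–Baxter operators, this inclusion says that the factorization problem $\exp tX=g_+(t)g_-(t)^{-1}$ of [STS] is solvable for all $X$ and $t$. Here $(g_-,g_+)$ is required to lie in the connected subgroup of $G\times G$ with Lie algebra $\{(Ru,u+Ru)\}$. So $\rho=\kappa=0$ is also the exact condition for global solvability of that problem.

**Decidability.** *In fixed dimensions, the structure constants of the integrable quadruples $(\mathfrak g,\mathfrak h,\phi,R)$ form a semialgebraic set. Integrability is decidable when these constants are real algebraic numbers.* With $\pi=\operatorname{ad}$, the components of an operator and the values of $r$ and $k$ are defined by first-order formulas in the ordered field $\mathbb R$. So the claim follows from Theorem C and the Tarski–Seidenberg theorem.

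### 6.2. Proof of Corollary D

Let $\mathfrak d=\mathfrak a\oplus\mathfrak b$, with $\mathfrak b=\mathfrak a^*$, be the Manin triple, with invariant pairing $\langle\,,\rangle$. By a theorem of Lu [Lu], the simply connected Poisson–Lie group is complete if and only if multiplication $A\times B\to D$ is a diffeomorphism onto the simply connected double. By Lemma 2.1(4), this means that the factorization is global. Theorem A gives the first assertion.

By (6), $\mu$ vanishes on $[\mathfrak a,\mathfrak a]$ and $[\mathfrak b,\mathfrak b]$. Let $x\in\mathfrak a$ and $\xi\in\mathfrak b$, and put $X=\operatorname{ad}x$, $Y=\operatorname{ad}\xi$, $Q=1-P$. Since $QXP=0$,
$$\mu([x,\xi])=\operatorname{tr}(PXYP)-\operatorname{tr}(PYXP)=\operatorname{tr}(PXQYP).$$
In dual bases $e_i$ of $\mathfrak a$ and $e^i$ of $\mathfrak b$, this equals
$$\sum_{i,j}\langle e^i,[x,e^j]\rangle\langle e_j,[\xi,e_i]\rangle
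=-\sum_{i,j}\langle x,[e^i,e^j]\rangle\langle\xi,[e_i,e_j]\rangle
=-\big\langle\xi,([\,,]\circ\delta)(x)\big\rangle.$$
So $\mu([\mathfrak d,\mathfrak d])=0$ is equivalent to involutivity. Apply Theorem B. ∎

### 6.3. Proof of Corollary E

Suppose first that the structure is integrable. As $R=\mathrm{id}$, we have $\operatorname{Gr}R\cong\mathfrak g$. So by §6.1, the simply connected groups $G$ and $H$ are diffeomorphic.

A simply connected complex Lie group is homotopy equivalent to the simply connected compact form of its Levi factor. Homotopy equivalent compact connected Lie groups are locally isomorphic (Scheerer [Sch]). Hence *integrability implies that the Levi factors of $\mathfrak g$ and $\mathfrak h$ are isomorphic.*

Taking traces in $[u,v]_{\mathfrak g}=\phi(u)v-\phi(v)u+[u,v]_{\mathfrak h}$ gives
$$\operatorname{tr}\operatorname{ad}_{\mathfrak g}u=\operatorname{tr}\phi(u)-\tau(u)+\operatorname{tr}\operatorname{ad}_{\mathfrak h}u.\tag{8}$$

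**Part 1.** If $\mathfrak g$ is perfect, its representations $\operatorname{ad}_{\mathfrak g}$ and $\phi$ are traceless. So $\tau=\operatorname{tr}\operatorname{ad}_{\mathfrak h}$ by (8), and (7) gives (3). By Theorem C the structure is integrable, and the Levi factors are isomorphic.

If $\mathfrak g$ is perfect but not semisimple, its Levi factor has dimension strictly between $0$ and $\dim\mathfrak g=\dim\mathfrak h$. So $\mathfrak h$ is neither nilpotent nor semisimple.

**Part 2.** If $\mathfrak h$ is semisimple, all its derivations are traceless, and (8) gives $\tau=-\operatorname{tr}\operatorname{ad}_{\mathfrak g}$. Since $[\mathfrak h,\mathfrak h]=\mathfrak h$, Theorem C shows that integrability is equivalent to unimodularity of $\mathfrak g$.

In that case $\mathfrak g$ has a Levi factor isomorphic to $\mathfrak h$, so $\mathfrak g\cong\mathfrak h$ by dimension. Conversely, a semisimple $\mathfrak g$ is unimodular. ∎

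## 7. Examples

Every exact factorization gives a Rota–Baxter operator $R=-P$ on $\mathfrak d$. The isomorphism $\mathfrak d\ltimes\mathfrak d\to\mathfrak d\times\mathfrak d$, $(x,u)\mapsto(x,x+u)$, turns (2) into the factorization by $\mathfrak a\times\mathfrak b$ and the diagonal. Hence $R$ is integrable exactly when $D=AB$. The examples below are therefore also examples of Rota–Baxter operators.

**1. The obstruction $\kappa$ is needed, and no polynomial identities can replace Theorem A over $\mathbb R$.** Let $\mathfrak d=\mathfrak{sl}_2(\mathbb R)$, let $\mathfrak b$ be the upper triangular subalgebra, and let $\mathfrak a$ be spanned by $\begin{pmatrix}0&\lambda\\1&0\end{pmatrix}$. In the standard representation:

| | $\lambda<0$ | $\lambda=0$ | $\lambda>0$ |
|---|---|---|---|
| $(\rho,\kappa)$ | $(0,0)$ | $(0,1)$ | $(1,1)$ |

The factorization is global exactly for $\lambda<0$, although the cases $\lambda=\pm1$ have isomorphic complexifications. For all $\lambda$ we have $\mu(\operatorname{diag}(1,-1))=-2$. So the hypotheses of Theorem B(3) cannot be dropped.

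**2. The obstruction $\rho$ is needed.** Let $\mathfrak d\subset\mathfrak{gl}_2(\mathbb R)$ be the algebra of affine vector fields on $\mathbb R$, and let $\mathfrak a,\mathfrak b$ be the stabilizers of two distinct points. Then $(\rho,\kappa)=(1,0)$. All the groups and orbits involved are contractible, yet the factorization is not global.

The same example over $\mathbb C$, viewed as real, has $(\rho,\kappa)=(1,-1)$. So $\kappa$ can be negative when $\rho>0$.

**3. The term $\hat{\mathfrak c}$ is needed even for matched pairs.** Let $\mathfrak d=\mathfrak{sl}_3(\mathbb R)\ltimes\mathbb R^3\subset\mathfrak{gl}_4(\mathbb R)$ and $\mathfrak b=\mathfrak{sl}_3(\mathbb R)$. Put $y=\operatorname{diag}(1,-1,0)$, and let $\mathfrak a$ be spanned by $e_1$, $e_2$ and $y+e_3$. Then $\mathfrak a\cap\mathfrak b=0$, but $\hat{\mathfrak a}=\mathbb Ry\ltimes\mathbb R^3$ and $\hat{\mathfrak c}=\mathbb Ry$. We get $\rho=1+2-1-2=0$ and $\kappa=0$. This recovers the simply transitive affine action of the group Sol on $\mathbb R^3$.
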